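\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{step1}{Step 1}
\newtheorem*{step2}{Step 2}
\newtheorem*{step3}{Step 3}
\newtheorem*{step4}{Step 4}
\newtheorem*{step5}{Step 5}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The unit ball of $L_1$ is not plastic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
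We construct a non-expansive bijection of the closed unit ball of the real space $L_1(0,1)$ onto itself which maps the unit sphere onto a dense subset of the ball. In particular, this ball is not a plastic metric space. More generally, we prove that a separable space $L_1(\mu)$ has a plastic unit ball if and only if $\mu$ is purely atomic.
\end{abstract}

\maketitle

\section{Introduction}

A map between metric spaces is \emph{non-expansive} if it does not increase distances. A metric space is \emph{plastic} if its only non-expansive self-bijections are isometries \cite{NPW}; compact spaces are the basic examples. All Banach spaces in this paper are real, and $B_X$ and $S_X$ denote the closed unit ball and the unit sphere of $X$.

\medskip
Cascales, Kadets, Orihuela and Wingler \cite{CKOW} asked whether $B_X$ is plastic for every Banach space $X$. Besides the finite-dimensional spaces, the answer is known to be positive for
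\begin{itemize}
\item[-] strictly convex spaces, hence $\ell_p$ and $L_p$ for $1<p<\infty$ (\cite{CKOW});
\item[-] $\ell_1$ (\cite{KZ1}), and all $\ell_1$-sums of strictly convex spaces (\cite{KZ2});
\item[-] $c$ (\cite{L}), and $C(K)$ when the compact metric space $K$ has finitely many accumulation points (\cite{F});
\item[-] $\ell_\infty$ (\cite{HL}) and $c_0$ (\cite{T}).
\end{itemize}
In general the answer is negative. Colbrook and Sadeghi \cite{CS} have recently presented a non-expansive bijection from $B_{\ell_1}$ onto $B_{c_0}$. Combining it with a shift argument from \cite{K1}, they deduced that the ball of $c_0(\N,\ell_1)\oplus_\infty c_0$ is not plastic.

\medskip
These results say nothing about $L_1=L_1(0,1)$, which Fakhoury \cite{F} singled out, together with the spaces $C(K)$, as a case to be decided. As far as we know, it has remained open. We show that $L_1$ behaves differently from $\ell_1$ and from all the spaces $L_p$, $1<p<\infty$.

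\begin{theorem}\label{main}
There is a non-expansive bijection $F:B_{L_1}\to B_{L_1}$ such that $F(S_{L_1})$ is dense in $B_{L_1}$. In particular, $B_{L_1}$ is not plastic.
\end{theorem}

Such a map is not even a homeomorphism, since $F(S_{L_1})$ is not closed. By a theorem of Kurik \cite{K2}, every non-isometric example has to send some point of the sphere into the open ball.

\smallskip
The construction can be adapted to the presence of atoms, which settles the problem for all separable $L_1$-spaces.

\begin{theorem}\label{main2}
Let $\mu$ be a $\sigma$-finite measure such that $L_1(\mu)$ is separable. Then $B_{L_1(\mu)}$ is plastic if and only if $\mu$ is purely atomic.
\end{theorem}

The proof of Theorem~\ref{main} has two parts. One of them completes a partial injection to a bijection, and follows the scheme of \cite{CS}: most points are mapped to vectors carrying a code that identifies them, and the Borel sets left uncovered are filled one after another by closed subsets of the sphere of $\ell_1$. The coordinatewise extension of Lipschitz maps used in \cite{CS} is not available in $L_1$, and we replace it by a perturbation argument.

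With $L_1$ as a target, this scheme only reaches the \emph{open} ball. Indeed, if $F$ is non-expansive, $F(0)=0$ and $\Vert F(x)\Vert=\Vert x\Vert=1$, then $F$ maps the whole order interval between $0$ and $x$ into the one between $0$ and $F(x)$, without any loss of norm. For this reason there is no non-expansive surjection at all from $B_{\ell_1}$ onto $B_{L_1}$ (Proposition~\ref{nol1}). The other part of the proof, which contains the main new ideas, is a way of covering the sphere that is injective on all these order intervals and still leaves room for the codes. We decompose every $y\in S_{L_1}$ into finitely supported ``tiles'' of larger and larger size, whose shapes are taken from a countable list in general position. The full family of tiles of $y$ is mapped to $y$. If any mass is missing, then the large tiles are used to fill the gap, and only finitely many of them keep their shape at any given point. The resulting functions are so special that they can be decoded by linear algebra.

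\medskip
Section~\ref{S2} contains notation and some tools. Theorem~\ref{main} is proved in Section~\ref{S3}, and Section~\ref{S4} gives the changes needed for Theorem~\ref{main2}. Section~\ref{S5} contains two results on maps between different balls.

\section{Preliminary facts}\label{S2}

We need two classical results of Lusin and Souslin \cite[Theorems 15.1 and 13.7]{Kec}.

\begin{theorem}\label{LS}
Let $A$ be a Borel subset of a Polish space.
\begin{enumerate}[label={\rm \arabic*)}]
\item The image of $A$ under a continuous injection into a Polish space is Borel.
\item There is a continuous bijection from a closed subset of $\N^\N$ onto $A$.
\end{enumerate}
\end{theorem}

The next lemma is a linear version of \cite[Lemma 2.1]{CS}.

\begin{lemma}\label{param}
Let $Y\neq\{0\}$ be a Banach space, let $(y_k)$ be a dense sequence in $B_Y$, and define $Q:\ell_1\to Y$ by $Qe_k=y_k$. If $r<1$ and $A\subset rB_Y$ is Borel, then $Q$ maps some closed subset of $S_{\ell_1}$ bijectively onto $A$.
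\end{lemma}
\begin{proof}
Let $\varphi:K\to A$ be a continuous bijection, with $K$ closed in $\N^\N$. Fix numbers $t_j>0$ with $\sum_{j\geq1} t_j=1$ and $t_1>r$. Choose countable clopen partitions $\mathcal K_1,\mathcal K_2,\dots$ of $K$, each refining the previous one, such that on every member of $\mathcal K_j$ the first $j$ coordinates are constant and $\varphi$ oscillates by less than $t_{j+1}/2$. We attach pairwise distinct integers to the members of these partitions, in such a way that
\[\Bigl\Vert\varphi(a)-\sum_{i\leq j}t_i\,y_{k_i(a)}\Bigr\Vert<t_{j+1}\qquad(a\in K,\ j\geq 1),\]
where $k_i(a)$ is the integer attached to the member of $\mathcal K_i$ containing $a$. This can be done recursively: at any point of a member of $\mathcal K_j$, the remainder after $j-1$ steps has norm less than $t_j$, so it is within $t_{j+1}/2$ of $t_jy_k$ for infinitely many $k$.

The map $u(a)=\sum_jt_je_{k_j(a)}$ is continuous from $K$ into $S_{\ell_1}$, and $Q\circ u=\varphi$. If $a,a'$ lie in different members of $\mathcal K_j$, then $\Vert u(a)-u(a')\Vert\geq 2t_j$. So a sequence $(a_n)$ converges in $K$ whenever $(u(a_n))$ converges, and $u(K)$ is closed.
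\end{proof}

For real functions $f$ and $g$, we write $g\preceq f$ if $g$ lies between $0$ and $f$ almost everywhere. In an $L_1$-space, this means that $\Vert g\Vert+\Vert f-g\Vert=\Vert f\Vert$. The following observation is essentially due to Crandall and Tartar \cite{CT}.

\begin{lemma}\label{CTl}
Let $A$ be a subset of an $L_1$-space such that $g\preceq f\in A$ implies $g\in A$. Let $T$ be a $\preceq$-increasing map from $A$ into an $L_1$-space, such that $\Vert Tf\Vert$ is a $1$-Lipschitz function of $\Vert f\Vert$. Then $T$ is non-expansive.
\end{lemma}
\begin{proof}
Given $f,g\in A$, let $h$ be the pointwise median of $0$, $f$ and $g$. Then
\[\Vert Tf-Tg\Vert\leq(\Vert Tf\Vert-\Vert Th\Vert)+(\Vert Tg\Vert-\Vert Th\Vert)\leq\Vert f\Vert+\Vert g\Vert-2\Vert h\Vert=\Vert f-g\Vert.\qedhere\]
\end{proof}

Throughout the paper, $b=13$, $\Sigma=\{1,\dots,b\}$, and $\Omega=\Sigma^\N$ carries the uniform product probability. Recall that all separable $L_1$-spaces over non-zero, non-atomic, $\sigma$-finite measures are isometric to $L_1$.

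A \emph{block of level $n\geq0$} is a set of the form
\[\Delta_n(\omega)=\{\omega'\in\Omega;\ \omega'_j=\omega_j\text{ for all }j>n\}.\]
We identify it with $\Sigma^n$. Two blocks are either nested or disjoint. A block $\Delta$ of level $n\geq1$ splits, according to the $n$-th coordinate, into $b$ blocks $\Delta^1,\dots,\Delta^b$ of level $n-1$, its \emph{slices}. We order the points of every block recursively, by keeping the order of each slice and putting $\Delta^1<\dots<\Delta^b$.

Let $\E_nf(\omega)$ be the mean of $f$ on $\Delta_n(\omega)$. A \emph{tail event} is a measurable set containing every block that it meets. Kolmogorov's $0$--$1$ law and the reverse martingale theorem give the following (for non-integrable $f$, truncate).

\begin{theorem}\label{mart}
Every tail event has measure $0$ or $1$. If $f:\Omega\to[0,\infty)$ is measurable, then $\E_nf\to\int f\in[0,\infty]$ almost everywhere.
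\end{theorem}

Every null set is contained in a null tail event. We discard such events without further mention.

\section{Proof of Theorem \ref{main}}\label{S3}

\subsection{A reduction}
In this subsection $Y=L_1(\Omega)\oplus_1Y'$, where $Y'$ is a separable Banach space. Only $Y'=\{0\}$ is needed for Theorem~\ref{main}. We write the points of $\Omega$ as $(i,\xi)$ with $i\in\Sigma$, and identify $\xi$ with a point of $[0,1]$ through expansions in base $b$. If $z\in Y$ has first component $z_0$, we set
\[z[\xi]=(z_0(i,\xi))_{i\in\Sigma}\in\R^\Sigma.\]
The space $\R^{\Sigma^n}$ is always normed by $\Vert p\Vert=b^{-n}\sum_\sigma|p(\sigma)|$, so that $\Vert z_0\Vert=\int_0^1\Vert z[\xi]\Vert\,d\xi$.

Let $X$ be a separable Banach space, and let $\Psi:B_X\to B_Y$ and $\beta:B_X\to[0,1]$ vanish at $0$. Put $D=\{\beta=0\}$. We call the pair $(\Psi,\beta)$ \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
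\item $\Vert\Psi(x)-\Psi(x')\Vert+|\beta(x)-\beta(x')|\leq\Vert x-x'\Vert$ for all $x,x'\in B_X$;
\item $\Psi$ is injective on $D$, and $S_Y\subset\Psi(D)$;
\item there is a unit vector $v\in\R^\Sigma$ such that, for every $z\in\Psi(D)$ with $\Vert z\Vert<1$, the set of all $\xi$ for which $z[\xi]$ is a non-zero multiple of $v$ is null.
\end{enumerate}

\begin{lemma}\label{red}
If there is an admissible pair on $B_X$, then there is a non-expansive bijection from the unit ball of $X\oplus_1L_1$ onto $B_Y$ which maps the unit sphere onto a dense subset of $B_Y$.
\end{lemma}
\begin{proof}
We view the summand $L_1$ as an $\ell_1$-sum of copies of $L_1$ indexed by $\N^2$. Let $B$ be the unit ball of $X\oplus_1L_1$, and write its points as $x=(x_0,(f_{n,k}))$. Let $S_n\subset B$ be the set of unit vectors such that the functions $f_{n,k}$, $k\in\N$, are constant and all other components vanish. This is a copy of $S_{\ell_1}$.

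\begin{step1}
There are a non-expansive function $\beta_1:B\to[0,1]$ with zero set $D$, a map $\Psi_2:B\to B_Y$ equal to $\Psi$ on $D$, and numbers $0<\lambda_n<1$ tending to $1$, such that
\begin{equation}\label{slack}
\Vert\Psi_2(x)-\Psi_2(x')\Vert\leq(1-\theta/2)\Vert x-x'\Vert,\quad\text{where }\theta=\max(\beta_1(x),\beta_1(x')),
\end{equation}
and every Borel subset of $\lambda_n^2B_Y$ is the bijective image under $\Psi_2$ of a closed subset of $S_n$.
\end{step1}
Take $(y_k)$ and $Q$ as in Lemma~\ref{param}, and put
\[\Psi_1(x)=\Psi(x_0)+\sum_{n,k}(1-2^{-n})\Bigl(\int f_{n,k}\Bigr)y_k,\qquad\beta_1(x)=\beta(x_0)+\sum_{n,k}2^{-n}\Vert f_{n,k}\Vert.\]
This pair satisfies (A1) on $B$, so $\Vert\Psi_1(x)\Vert+\beta_1(x)\leq\Vert x\Vert$. Let $\Psi_2=(1-\beta_1/2)\Psi_1$. If $\theta=\beta_1(x)$, then
\[\Vert\Psi_2(x)-\Psi_2(x')\Vert\leq(1-\theta/2)\Vert\Psi_1(x)-\Psi_1(x')\Vert+\tfrac12|\beta_1(x)-\beta_1(x')|,\]
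which gives \eqref{slack} because $\frac12\leq1-\theta/2$. On $S_n$ we have $\Psi_2=\lambda_nQ$ with $\lambda_n=(1-2^{-n})(1-2^{-n-1})$, so the last assertion follows from Lemma~\ref{param}.

\smallskip
For $n\geq1$, let $W_n=\{x\in B;\ \sum_k\Vert f_{n,k}\Vert>\Vert x\Vert/2\}$. These sets are open in $B$, pairwise disjoint and disjoint from $D$, and $S_n\subset W_n$. Let $W_0=B\setminus(D\cup\bigcup_{n\geq1}W_n)$. By (A2) and Theorem~\ref{LS}, the set
\[H=B_Y\setminus\Psi(D)\]
is a Borel subset of the open unit ball. Choose functionals $\phi_j$ of norm at most $1$ which separate the points of $B$, and define $h:B\to L_1(\Omega)\subset Y$ by
\[h(x)[\xi]=\frac12\Bigl(1+\sum_{j\geq1}2^{-j}\phi_j(x)\,\xi^j\Bigr)v.\]
The map $h$ is non-expansive and $\Vert h(x)\Vert\leq1$. Say that $z\in Y$ \emph{encodes} $x$ if there are $\lambda,\varepsilon>0$ such that $z[\xi]=\lambda h(x)[\xi]$ for almost all $\xi<\varepsilon$. For $n\geq0$, let $\Theta_n$ be the set of all $z$ with $\Vert z\Vert<1$ which encode a point of $W_n$.

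\begin{step2}
The sets $\Theta_n$ are pairwise disjoint Borel subsets of $H$, and no vector encodes two different points.
\end{step2}
For each $\varepsilon>0$, the map sending $(\lambda,x)\in(0,\infty)\times B$ to the restriction of $\lambda h(x)$ to $\{\xi<\varepsilon\}$ is continuous, and it is injective by uniqueness of power series. This gives the last assertion and the disjointness. With Theorem~\ref{LS} applied for rational $\varepsilon$, it also shows that $\Theta_n$ is Borel. The inclusion $\Theta_n\subset H$ is (A3).

\begin{step3}
To any choice of closed sets $Z_n\subset S_n$, $n\geq1$, one can associate a non-expansive map $F:B\to B_Y$ with the following properties, where $Z_0=\emptyset$.
\begin{enumerate}[label={\rm \arabic*)}]
\item $F=\Psi$ on $D$, and $F=\Psi_2$ on each $Z_n$.
\item If $x\in W_n\setminus Z_n$, then $F(x)$ encodes $x$ and belongs to $\Theta_n$.
\item The restriction of $F$ to $W_n$ depends only on $Z_n$.
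\end{enumerate}
\end{step3}
For $\delta\geq0$ and $z\in Y$, let $T_\delta z$ be obtained from $z$ by replacing $z[\xi]$ with $0$ whenever $\int_0^\xi\Vert z[t]\Vert\,dt\leq\delta$. On $L_1(\Omega)$, this map is $\preceq$-increasing and $\Vert T_\delta z\Vert=(\Vert z\Vert-\delta)^+$. So $T_\delta$ is non-expansive by Lemma~\ref{CTl}. Moreover $T_0$ is the identity, $\Vert T_\delta z-T_{\delta'}z\Vert\leq|\delta-\delta'|$, and $(T_\delta z)[\xi]=0$ for small $\xi$ if $\delta>0$.

The set $Z=\bigcup_nZ_n$ is closed, because the sets $S_n$ are at mutual distance $2$. Put
\[\delta(x)=\tfrac18\min\bigl(\tfrac12\beta_1(x),\,\dist(x,Z)\bigr)^2,\qquad F(x)=T_{\delta(x)}\Psi_2(x)+\delta(x)h(x).\]
With $\theta$ as in \eqref{slack}, we have $|\delta(x)-\delta(x')|\leq\frac\theta8\Vert x-x'\Vert$ and $\delta(x')\leq\frac\theta{32}$. Hence
\[\Vert F(x)-F(x')\Vert\leq\Bigl(1-\frac\theta2+\frac\theta8+\frac\theta8+\frac\theta{32}\Bigr)\Vert x-x'\Vert\leq\Bigl(1-\frac\theta8\Bigr)\Vert x-x'\Vert.\]
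So $F$ is non-expansive, and taking $x'=0$ shows that $\Vert F(x)\Vert<1$ for $x\notin D$. Since $\delta$ vanishes exactly on $D\cup Z$, we get 1) and 2). Finally, if $j\geq1$ and $x\notin W_j$, then $\dist(x,S_j)\geq\Vert x\Vert/2\geq\beta_1(x)/2$. So $Z_j$ has no influence on $\delta(x)$, which proves 3).

\begin{step4}
The sets $Z_n$ can be chosen so that $F$ is bijective and $F(Z)$ is dense in $B_Y$.
\end{step4}
Let $n\geq1$. Suppose that $Z_j$ has been chosen for $j<n$, that $F$ is injective on $W_0\cup\dots\cup W_{n-1}$, and that the image $H_n$ of this set is contained in $H\setminus\bigcup_{j\geq n}\Theta_j$. For $n=1$ this holds by Steps 2 and 3. By Theorem~\ref{LS}, the set
\[A_n=(H\cap\lambda_n^2B_Y)\setminus\Bigl(H_n\cup\bigcup_{j\geq n}\Theta_j\Bigr)\]
is Borel. Choose a closed set $Z_n\subset S_n$ which $\Psi_2$ maps bijectively onto $A_n$. As $F$ maps $W_n\setminus Z_n$ injectively into $\Theta_n$, our hypothesis now holds for $n+1$.

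The resulting map $F$ is injective from $B\setminus D$ into $H$. Any $z\in H$ has norm less than $1$ and lies in at most one $\Theta_j$, so $z\in H_n\cup A_n$ for large $n$. Together with (A2), this shows that $F$ is a bijection from $B$ onto $B_Y$.

Finally, the vectors $z$ such that $\Vert z\Vert<1$ and $z[\xi]=\xi v$ for all small $\xi$ are dense in $B_Y$. They belong to $H$ by (A3), and they encode no point. So they belong to $F(Z)$, and $Z$ is contained in the unit sphere.
\end{proof}

\subsection{The main lemma}
For the rest of this section, $Y=L_1(\Omega)$.

\begin{lemma}\label{mainlemma}
There is an admissible pair on the unit ball of a space $X$ isometric to $L_1$.
\end{lemma}

Since $X\oplus_1L_1$ and $Y$ are both isometric to $L_1$, Theorem~\ref{main} follows at once from Lemmas~\ref{red} and~\ref{mainlemma}. It remains to prove the latter.

\subsection{Proof of the main lemma: cells and tiles}\label{tiles}
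For $n\geq1$, fix a countable partition $\cI_n$ of $\R$ consisting of $\{0\}$ and of intervals $\pm(\alpha,\alpha']$ with $0<\alpha<\alpha'\leq\alpha+2^{-n}$. We require that the closure of each member of $\cI_{n+1}$ be contained in a member of $\cI_n$; to achieve this, cut $(\alpha,\alpha']$ into intervals accumulating at $\alpha$. Then any decreasing sequence of members of $\cI_{n_1},\cI_{n_2},\dots$, with $n_1<n_2<\cdots$, has exactly one common point.

A \emph{cell of level $n\geq 1$} is a product $P=\prod_{\sigma\in\Sigma^n}I_\sigma$ with $I_\sigma\in\cI_n$. Let $p_P(\sigma)$ be the point of $\overline{I_\sigma}$ nearest to $0$, and put
\[\supp P=\{\sigma;\ I_\sigma\neq\{0\}\},\qquad\eta_P=\bigl|\,\Vert p_P\Vert-1\bigr|+2^{-n}.\]
If $n\geq2$, the restrictions of the elements of $P$ to the $i$-th slice of $\Sigma^n$ all lie in a single cell $P^i$ of level $n-1$. We enumerate the cells in a sequence, so that $P^1,\dots,P^b$ always come before $P$.

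Following this enumeration, we define vectors $q_P\in\R^{\Sigma^n}$ such that
\begin{equation}\label{inv}
q_P\preceq p_P,\qquad|q_P|<|p_P|\ \text{ on }\supp P,\qquad\Vert q_P\Vert<1.
\end{equation}
Let $q_P^-$ be the vector equal to $q_{P^i}$ on the $i$-th slice for every $i$, or $q_P^-=0$ if $n=1$. It has the three properties in \eqref{inv}. Call $P$ \emph{active} if
\begin{enumerate}[label=(\roman*)]
\item $\supp P$ meets every slice of $\Sigma^n$, and
\item $1-\Vert q_P^-\Vert>4\eta_P$.
\end{enumerate}
If $P$ is not active, put $q_P=q_P^-$. If $P$ is active, we \emph{mark} the first point of $\supp P$ in each of the slices $2,\dots,b$. We then choose a vector $u_P$ with support exactly $\supp P$, and a vector $c_P$ with support exactly the set of marked points, both having the signs of $p_P$, such that
\[q_P=q_P^-+u_P+c_P\]
satisfies \eqref{inv} and
\begin{equation}\label{gap}
1-2\eta_P<\Vert q_P\Vert<1-\eta_P.
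\end{equation}
This is possible with $q_P$ on the open segment from $q_P^-$ to $p_P$, because $\Vert q_P^-\Vert<1-4\eta_P$ and $\Vert p_P\Vert>1-\eta_P$. The conditions imposed on the non-zero entries of $u_P$ and $c_P$ are open. So we can also arrange that
\begin{equation}\label{gen}
\text{\emph{the non-zero entries of all the $u_P$ and $c_P$ are algebraically independent over $\mathbb Q$.}}
\end{equation}
By (ii) and \eqref{gap}, every active cell satisfies
\begin{equation}\label{mass}
\Vert u_P+c_P\Vert>2\eta_P.
\end{equation}

A \emph{tile} is a pair $e=(P,\Delta)$, where $P$ is an active cell and $\Delta=\Delta_e$ is a block of the same level. It \emph{covers} the points of $\Delta_e$. Transporting $u_P$, $c_P$, $q_P$ and the marked points to $\Delta_e$, we obtain functions $u_e$, $c_e$, $q_e$ on $\Omega$ which vanish off $\Delta_e$, and the marked points of $e$. For a finitely supported function $g$ on $\Omega$ write $|g|_1=\sum_\omega|g(\omega)|$, and put
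\[\kappa(e)=|u_e|_1,\qquad m(e)=|u_e|_1+|c_e|_1.\]

We write $(P',\Delta')\leq(P,\Delta)$, and say that the first tile is \emph{below} the second, if $\Delta'\subset\Delta$ and the restriction to $\Delta'$ of every element of $P$ lies in $P'$. This is a partial order. Each sub-block of $\Delta_e$ carries at most one tile below $e$, so there are finitely many such tiles. By construction,
\begin{equation}\label{sumq}
|q_e|=\sum_{e'\leq e}|u_{e'}+c_{e'}|.
\end{equation}
Two tiles \emph{conflict} if their blocks meet and they are incomparable. A \emph{$k$-conflict} is a set of $k$ pairwise conflicting tiles. Two tiles below a common tile never conflict. Consequently:
\begin{equation}\label{up}
\text{\emph{if $e_1$ and $e_2$ conflict and $e_i\leq f_i$ for $i=1,2$, then $f_1$ and $f_2$ conflict.}}
\end{equation}

\begin{fact}\label{marks}
Let $\Delta$ be a block. A tile whose block strictly contains $\Delta$ has at most one marked point in $\Delta$. If two different such tiles both have one, then they conflict.
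\end{fact}
\begin{proof}
If $\Delta_e\supsetneq\Delta$, then $\Delta$ lies in one slice of $\Delta_e$. So a marked point of $e$ in $\Delta$ must be the first point of $\Delta\cap\supp u_e$. Suppose that $e<f$ are two such tiles, each with a marked point in $\Delta$. Since $\supp u_e=\Delta_e\cap\supp u_f$, these two points coincide. The first observation, applied to $f$ and $\Delta_e$, shows that this point is the first point of $\supp u_e$. By (i) it lies in the first slice of $\Delta_e$, so it is not marked for $e$, a contradiction.
\end{proof}

Let $\cE$ be the set of all tiles. We make it a measure space by identifying the tiles with a given cell of level $n$ with the first points of their blocks, that is, with the subset $\{\omega_1=\dots=\omega_n=1\}$ of $\Omega$. If $(g_e)$ is a measurable family of functions and $g_e$ vanishes off $\Delta_e$, then
\begin{equation}\label{transport}
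\int_\Omega\sum_{e}|g_e(\omega)|\,d\omega=\int_\cE|g_e|_1\,de.
\end{equation}
Fix a cell of level $n$ and a sub-block of $\Sigma^n$. The map which sends a tile with this cell to the tile with a prescribed cell on the corresponding sub-block is injective and measure-preserving. We will use this in Subsection~\ref{two}.

Our space is $X=L_1(\cE)$, and $X^+$ denotes its positive cone. The next fact shows in particular that active cells exist, so $X$ is isometric to $L_1$.

Let $y:\Omega\to\R$ be measurable. The \emph{tiles of $y$} are the tiles $(P,\Delta)$ with $y_{|\Delta}\in P$. They do not conflict, and any tile below one of them is again a tile of $y$. Let $x^y$ and $a^y$ be the functions on $\cE$ which are equal to $m$ and to $\kappa$, respectively, on the tiles of $y$, and to $0$ elsewhere. Put
\[q^y=\sum_{e\text{ tile of }y}(u_e+c_e).\]
Let $P_n=P_n(\omega)$ be the cell containing the restriction of $y$ to $\Delta_n(\omega)$. On that block, the sum of the terms of level at most $n$ is $q_{P_n}$. There is no cancellation, so \eqref{inv} and \eqref{transport} give
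\begin{equation}\label{qy}
q^y\preceq y\qquad\text{and}\qquad\Vert x^y\Vert=\Vert q^y\Vert\leq1.
\end{equation}
Moreover $\Vert p_{P_n}\Vert$ differs from $\E_n|y|(\omega)$ by at most $2^{-n}$. By Theorem~\ref{mart},
\begin{equation}\label{pn}
\Vert p_{P_n(\omega)}\Vert\longrightarrow\int|y|\in[0,\infty]\qquad\text{for almost every }\omega.
\end{equation}

\begin{fact}\label{full}
If $y\in S_Y$, then $q^y=y$ and $\Vert x^y\Vert=1$.
\end{fact}
\begin{proof}
By \eqref{qy}, it is enough to rule out that $r:=\Vert q^y\Vert<1$. Almost everywhere, we have $\eta_{P_n}\to0$ by \eqref{pn}, and
\begin{equation}\label{lims}
\Vert q_{P_n}^-\Vert\leq\Vert q_{P_n}\Vert\leq\E_n|q^y|\longrightarrow r.
\end{equation}
So if $r<1$, then $P_n$ satisfies (ii) for all large $n$. The set of all $\omega$ such that $P_n(\omega)$ fails (i) has measure at most $b$ times that of $\{\E_{n-1}|y|=0\}$, and the latter tends to $0$. Hence, almost everywhere, $P_n$ is active for infinitely many $n$. Along these $n$ we have $\Vert q_{P_n}\Vert\to1$ by \eqref{gap}, which contradicts \eqref{lims}.
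\end{proof}

Conversely, only points of the sphere have arbitrarily large tiles everywhere.

\begin{fact}\label{dich}
Let $\cS\subset\cE$ be a measurable set without conflicts. Then one of the following holds.
\begin{enumerate}[label={\rm (\alph*)}]
\item Almost every point is covered by only finitely many tiles of $\cS$, and $\int_\cS m<1$.
\item There is $y\in S_Y$ such that all the tiles of $\cS$ are tiles of $y$.
\end{enumerate}
\end{fact}
\begin{proof}
The tiles of $\cS$ covering a given point form a chain, with at most one tile of each level. The points at which this chain is infinite form a tail event.

Suppose that this event is null. Then each tile of $\cS$ is below a maximal tile of $\cS$, and the maximal tiles have disjoint blocks. The function $\sum_{e\in\cS}|u_e+c_e|$ vanishes off these blocks. By \eqref{sumq} and \eqref{inv}, its mean on each of them is less than $1$. So its integral, which is $\int_\cS m$, is less than $1$.

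Otherwise the chain is infinite at almost every $\omega$. Its cells prescribe a decreasing sequence of intervals at the point $\omega$; let $y(\omega)$ be their common point. Then $y$ is measurable, and every tile of $\cS$ is a tile of $y$. Apply \eqref{transport} to the functions equal to $\Vert u_P+c_P\Vert$ on $\Delta$, where $(P,\Delta)$ ranges over the tiles of $y$. With \eqref{mass} and \eqref{qy}, this gives
\[\int_\Omega\ \sum_{n:\ P_n(\omega)\text{ active}}2\eta_{P_n(\omega)}\,d\omega\leq\Vert x^y\Vert\leq1.\]
For almost every $\omega$ the sum has infinitely many terms, so $\eta_{P_n(\omega)}\to0$ along a subsequence. By \eqref{pn}, $\int|y|=1$.
\end{proof}

\subsection{Proof of the main lemma: two non-expansive maps}\label{two}
The first map removes conflicts, and gains some room when three tiles conflict.

\begin{fact}\label{ann}
There are maps $R:X^+\to X^+$ and $\beta_0:X^+\to[0,\infty)$ such that
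\begin{enumerate}[label={\rm \arabic*)}]
\item $\Vert Ra-Ra'\Vert+|\beta_0(a)-\beta_0(a')|\leq\Vert a-a'\Vert$;
\item $Ra\leq a$, the support of $Ra$ has no conflict, and $Ra=a$ if $\supp a$ has no conflict;
\item $\beta_0(a)=0$ if and only if $\supp a$ contains no $3$-conflict.
\end{enumerate}
\end{fact}
\begin{proof}
Let $k\in\{2,3\}$. The blocks of a $k$-conflict are nested. The \emph{class} of the conflict consists of its $k$ cells and of the position of its smallest block inside its largest block. There are countably many classes. Any tile of a conflict determines the largest block, so different conflicts of the same class are disjoint. Within a class, the maps from one member of a conflict to another are measure-preserving.

For a class $J$, define $R_Ja$ as follows. On each conflict of class $J$, replace each of the $k$ values of $a$ by the positive part of its difference with the largest of the other values. Leave $a$ unchanged elsewhere. If $k=3$, let $\beta_J(a)$ be the integral over the class of the smallest of the three values. On values $s_1\geq s_2\geq s_3\geq0$, the pair $(R_J,\beta_J)$ acts by
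\[(s_1,s_2,s_3)\longmapsto(s_1-s_2,0,0,s_3).\]
For $k=2$, $R_J$ acts by $(s_1,s_2)\mapsto(s_1-s_2,0)$. These maps of $\R_+^k$ are continuous and piecewise linear, and each piece has norm $1$ for the $\ell_1$-norms. So $(R_J,\beta_J)$ satisfies 1) when $k=3$, and $R_J$ is non-expansive when $k=2$.

Let $J_1,J_2,\dots$ be the classes of $3$-conflicts, and put
\[R_0a=a-\sum_j2^{-j}(a-R_{J_j}a),\qquad\beta_0=\sum_j2^{-j}\beta_{J_j}.\]
By convexity, $(R_0,\beta_0)$ satisfies 1), and 3) is clear. Let $K_1,K_2,\dots$ be the classes of $2$-conflicts. The sequence $R_{K_n}\cdots R_{K_1}R_0a$ is decreasing, so it converges in $X$. Its limit $Ra$ has properties 1) and 2).
\end{proof}

The second map pours the mass of each tile into the tiles below it, starting with the smallest ones. We regard $\kappa(e)$ as the capacity of $e$.

\begin{fact}\label{pour}
There is a non-expansive map $\Pi:X^+\to X^+$ with $\Pi0=0$ such that
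\begin{enumerate}[label={\rm \arabic*)}]
\item if $\Pi a(e)>0$, then $e$ is below a tile of $\supp a$, and $\Pi a(e')=\kappa(e')$ for all $e'<e$;
\item $\Pi a^y=a^y$ for every $y\in S_Y$.
\end{enumerate}
\end{fact}
\begin{proof}
Given a tile $e$, list the tiles below it as $e_1,\dots,e_r=e$, by non-decreasing level, and within each level according to the position of their blocks in $\Delta_e$. Let $0\leq s\leq\kappa$ and $t\geq0$. To \emph{pour $t$ into $e$} is to replace each $s(e_j)$ by
\[\min\Bigl(\kappa(e_j),\ s(e_j)+\Bigl(t-\sum_{i<j}\bigl(\kappa(e_i)-s(e_i)\bigr)\Bigr)^+\Bigr).\]
The new values are increasing functions of $(s(e_1),\dots,s(e_r),t)$, and their sum is the minimum of $\sum_j\kappa(e_j)$ and $t+\sum_js(e_j)$. By Lemma~\ref{CTl}, this operation is non-expansive from a subset of $\ell_1^{r+1}$ to $\ell_1^r$.

Start with $s=0$, and go through the active cells in the order of our enumeration. At the stage of a cell $P$, pour $a(e)$ into $e$, simultaneously for all tiles $e$ with cell $P$. The lists involved are disjoint, and the maps $e\mapsto e_j$ are measure-preserving. So for two inputs $a$ and $a'$, this stage increases the distance between the current functions by at most the integral of $|a-a'|$ over the tiles with cell $P$. The successive functions increase and have norm at most $\Vert a\Vert$. Their limit $\Pi a$ therefore exists, and $\Pi$ is non-expansive.

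The value at $e_j$ can only increase when $e_1,\dots,e_{j-1}$ have been filled to capacity, which gives 1). If $a=a^y$, then by induction, after each stage $s$ is the restriction of $a^y$ to the cells already treated. Indeed, when a tile $e$ of $y$ is reached, the tiles strictly below it are full and $e$ is empty, so the amount $\kappa(e)$ goes to $e$ itself. This gives 2).
\end{proof}

\subsection{Proof of the main lemma: conclusion}\label{concl}
For $x=x^+-x^-\in B_X$, put
\[a_x=\frac\kappa m\min(x^+,m),\qquad s_x=\Pi R\,a_x,\]
and define
\begin{equation}\label{Psi}
\Psi(x)=\sum_e\frac{x^+(e)}{m(e)}\,c_e+\sum_e\frac{s_x(e)}{\kappa(e)}\,u_e,\qquad\beta(x)=\Vert x^-\Vert+\beta_0(a_x).
\end{equation}
By \eqref{transport}, both series converge absolutely almost everywhere. Also by \eqref{transport},
\[\Vert\Psi(x)-\Psi(x')\Vert\leq\int_\cE\Bigl(1-\frac\kappa m\Bigr)|x^+-x'^+|+\Vert s_x-s_{x'}\Vert,\]
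while Facts~\ref{ann} and~\ref{pour} give
\[\Vert s_x-s_{x'}\Vert+|\beta_0(a_x)-\beta_0(a_{x'})|\leq\Vert a_x-a_{x'}\Vert\leq\int_\cE\frac\kappa m|x^+-x'^+|.\]
Since $\Vert x-x'\Vert=\Vert x^+-x'^+\Vert+\Vert x^--x'^-\Vert$, we obtain (A1). Clearly $\Psi(0)=0$ and $\beta(0)=0$.

The set $D=\{\beta=0\}$ consists of the non-negative $x\in B_X$ whose support contains no $3$-conflict. If $y\in S_Y$ and $x=x^y$, then $x\in D$ and $s_x=a_x=a^y$. So Fact~\ref{full} yields
\[\Psi(x^y)=y\qquad(y\in S_Y).\]
Let $D'=D\setminus\{x^y;\ y\in S_Y\}$. Steps 1 and 4 below prove (A2), and Step 5 proves (A3).

\begin{step1}
If $x\in D'$, then $\Vert\Psi(x)\Vert<1$.
\end{step1}
\begin{proof}
We have
\[\Vert\Psi(x)\Vert\leq\int\Bigl(1-\frac\kappa m\Bigr)x+\Vert Ra_x\Vert\leq\int\Bigl(1-\frac\kappa m\Bigr)x+\Vert a_x\Vert\leq\Vert x\Vert\leq1.\]
If equality holds throughout, then $Ra_x=a_x$, $x\leq m$ and $\Vert x\Vert=1$. In particular $\supp x$ has no conflict, and case (a) of Fact~\ref{dich} is excluded. So $x\leq x^y$ for some $y\in S_Y$. Comparing norms, we get $x=x^y$, a contradiction.
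\end{proof}

\begin{step2}
If $x\in D'$, then almost every point is covered by only finitely many tiles of $\supp s_x$.
\end{step2}
\begin{proof}
Let $w=Ra_x$. The set $\supp w$ has no conflict, and each tile of $\supp s_x$ is below a tile of $\supp w$. Suppose that the assertion fails. Since a tile has only finitely many tiles below it, $\supp w$ is not in case (a) of Fact~\ref{dich}. So there is $y\in S_Y$ such that $\supp w$, and hence $\supp s_x$, consists of tiles of $y$. As $w\leq a_x\leq\kappa$, we have $w\leq a^y$.

By the $0$--$1$ law, almost every point is covered by tiles of $\supp s_x$ of arbitrarily high level. So each tile of $y$ is strictly below a tile of $\supp s_x$, and Fact~\ref{pour} gives $s_x\geq a^y$. Hence $\Vert a^y\Vert\leq\Vert s_x\Vert\leq\Vert w\Vert$, which forces $w=a^y$. It follows that $a_x\geq a^y$, that is, $x\geq x^y$. Since $\Vert x^y\Vert=1$, we get $x=x^y$, a contradiction.
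\end{proof}

The next step is the only place where \eqref{gen} is used.

\begin{step3}
Let $\Delta$ be a block, and let $N\subset\Delta$ have at most $4$ points. Let $\cT$ be a set of tiles with blocks contained in $\Delta$, no block carrying more than $4$ of them. Then the restrictions to $\Delta\setminus N$ of the functions $u_e$ and $c_e$, $e\in\cT$, are linearly independent.
\end{step3}
\begin{proof}
We argue by induction on the level of $\Delta$. There are no tiles of level $0$. Let $\Delta$ have level at least $1$, and let $g_1,\dots,g_r$ be the functions $u_e$ and $c_e$ of the tiles $e\in\cT$ with $\Delta_e=\Delta$. Thus $r\leq8$. At least $8$ of the $12$ slices $\Delta^2,\dots,\Delta^{b}$ miss $N$. Assign distinct such slices to $g_1,\dots,g_r$, and let $\omega_j$ be the marked point, in the slice assigned to $g_j$, of the tile to which $g_j$ belongs. Then $g_j(\omega_j)\neq0$.

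The set $N'=N\cup\{\omega_1,\dots,\omega_r\}$ has at most $4$ points in each slice. By the induction hypothesis applied in each slice, the functions attached to the other tiles of $\cT$ are linearly independent on $\Delta\setminus N'$. So their values on a suitable set $N''\subset\Delta\setminus N'$ form a square matrix with determinant $d\neq0$ (with $d=1$ if there are no such tiles).

Consider the determinant of the values of all our functions on $N''\cup\{\omega_1,\dots,\omega_r\}$. It is a polynomial in the non-zero entries of $g_1,\dots,g_r$, with coefficients in the field generated by the entries attached to cells of lower level. The coefficient of $g_1(\omega_1)\cdots g_r(\omega_r)$ is $\pm d$. Different tiles on $\Delta$ have different cells, so by \eqref{gen} the non-zero entries of $g_1,\dots,g_r$ are algebraically independent over that field. Hence the determinant is not zero.
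\end{proof}

For $x\in D$, let $\cT_x$ be the set of all tiles below some tile of $\supp x$. It contains $\supp x$ and $\supp s_x$, and by \eqref{up} it contains no $3$-conflict. In view of Fact~\ref{marks}, every block $\Delta$ has the following property:
\begin{equation}\label{twotwo}
\begin{gathered}
\text{\emph{at most two tiles of $\cT_x$ have block $\Delta$, and at most two tiles of $\cT_x$}}\\
\text{\emph{with a strictly larger block have a marked point in $\Delta$, one each.}}
\end{gathered}
\end{equation}

\begin{step4}
The map $\Psi$ is injective on $D'$.
\end{step4}
\begin{proof}
Let $x,x'\in D'$ with $\Psi(x)=\Psi(x')$. By Step 2, for almost every $\omega$ and all large $n$, no tile of $\supp s_x\cup\supp s_{x'}$ has a block strictly containing $\Delta=\Delta_n(\omega)$. So the tiles with larger blocks contribute to $\Psi(x)$ and $\Psi(x')$ on $\Delta$ only through the first series in \eqref{Psi}. By \eqref{twotwo}, these contributions vanish off a set $N\subset\Delta$ of at most $4$ points. Therefore
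\[\sum_{e\in\cT_x\cup\cT_{x'},\ \Delta_e\subset\Delta}\Bigl(\frac{x(e)-x'(e)}{m(e)}\,c_e+\frac{s_x(e)-s_{x'}(e)}{\kappa(e)}\,u_e\Bigr)=0\qquad\text{on }\Delta\setminus N.\]
By \eqref{twotwo} and Step 3, $x(e)=x'(e)$ for every tile $e$ with $\Delta_e\subset\Delta$. Letting $n\to\infty$, we conclude that $x=x'$.
\end{proof}

\begin{step5}
There is a unit vector $v\in\R^\Sigma$ such that, for every $x\in D'$ and almost every $\xi$, the vector $\Psi(x)[\xi]$ is not a non-zero multiple of $v$.
\end{step5}
\begin{proof}
Let $V\subset\R^\Sigma$ be the set of all finite sums of restrictions of the vectors $u_P$ and $c_P$ to sub-blocks of level $1$. This set is countable and $b>6$. So there is a unit vector $v$ which does not lie in the span of any six elements of $V$.

Let $x\in D'$, and let $\Delta=\Sigma\times\{\xi\}$ be a block of level $1$. By \eqref{twotwo}, the restriction to $\Delta$ of the first series in \eqref{Psi} lies in the span of four elements of $V$. The set $\supp s_x$ has no conflict, by \eqref{up} and Facts~\ref{ann} and~\ref{pour}. So by Step 2, for almost every $\xi$, the tiles of $\supp s_x$ covering $\Delta$ form a finite chain. By Fact~\ref{pour}, $s_x=\kappa$ on all the members of this chain except possibly the largest. Hence the restriction to $\Delta$ of the second series lies in the span of two elements of $V$. Altogether, $\Psi(x)[\xi]$ lies in the span of six elements of $V$.
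\end{proof}

The pair $(\Psi,\beta)$ is therefore admissible. This proves Lemma~\ref{mainlemma}, and with it Theorem~\ref{main}.

\section{Proof of Theorem \ref{main2}}\label{S4}

If $\mu$ is purely atomic, then $L_1(\mu)$ is finite-dimensional or isometric to $\ell_1$, and its ball is plastic by compactness or by \cite{KZ1}. Otherwise $L_1(\mu)$ is isometric to
\[Y=L_1(\Omega)\oplus_1\ell_1(\Gamma)\]
for some $\Gamma\subset\N$. By Lemma~\ref{red}, it is enough to find an admissible pair on the unit ball of $L_1\oplus_1\ell_1(\Gamma)$. We write the elements of $Y$ as $y=(y_0,(y_\gamma)_{\gamma\in\Gamma})$, and put $S^*=\{y\in S_Y;\ y_0\neq0\}$.

\medskip
We first cover $S^*$. Let $\widetilde Y=L_1(\Omega;\ell_1(\{0\}\cup\Gamma))$. We identify $Y$ with the subspace of all functions whose coordinates $\gamma\in\Gamma$ are constant. Averaging these coordinates gives a norm-one projection $\pi:\widetilde Y\to Y$. Put $\Gamma_n=\{0\}\cup\{\gamma\in\Gamma;\ \gamma\leq n\}$. We repeat Subsection~\ref{tiles} with the following changes.
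\begin{itemize}
\item[-] A cell of level $n$ is a product of intervals $I_{\sigma,\gamma}\in\cI_n$ indexed by $\Sigma^n\times\Gamma_n$, where $I_{\sigma,\gamma}$ does not depend on $\sigma$ if $\gamma\neq0$. It puts no restriction on the coordinates outside $\Gamma_n$.
\item[-] The vectors $p_P$, $q_P$, $q_P^-$, $u_P$, $c_P$ are functions on $\Sigma^n\times\Gamma_n$, extended by $0$ to the other coordinates. Their norms, as well as $|\cdot|_1$, include a sum over $\gamma$. Signs, supports and $\preceq$ are understood coordinatewise.
\item[-] Condition (i) and the marked points refer only to the part of $\supp P$ in $\Sigma^n\times\{0\}$. The vector $c_P$ lives in this coordinate, whereas $u_P$ still has support $\supp P$.
\item[-] The tiles of $y$ are defined whenever $y_0$ is measurable and the $y_\gamma$, $\gamma\in\Gamma$, are real constants.
\end{itemize}
Now $\Vert p_{P_n}\Vert$ differs from $\E_n|y_0|+\sum_{\gamma\in\Gamma_n\setminus\{0\}}|y_\gamma|$ by at most $(n+1)2^{-n}$. So \eqref{pn} holds, with limit $\int|y_0|+\sum_{\gamma\in\Gamma}|y_\gamma|$.

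Fact~\ref{full} holds for $y\in S^*$. The proof is the same, except that condition (i) is obtained from $\E_{n-1}|y_0|\to\Vert y_0\Vert>0$. Fact~\ref{dich} holds with $S^*$ in place of $S_Y$. Indeed, in the second case of its proof, the common point $y_\gamma(\omega)$ of the intervals in a coordinate $\gamma\neq0$ is constant on every block, hence almost everywhere constant by the $0$--$1$ law. Moreover $y_0\neq0$ by (i).

With $S^*$ in place of $S_Y$, Subsections~\ref{two} and~\ref{concl} now apply unchanged, and \eqref{Psi} defines a map into $\widetilde Y$. In Fact~\ref{marks} and in Steps 3, 4 and 5 of Subsection~\ref{concl}, one uses only the coordinate $0$ of the functions involved. Composing with $\pi$, we obtain maps $\Psi:B_X\to B_Y$ and $\beta:B_X\to[0,1]$ which vanish at $0$ and satisfy (A1). The set $\{\beta=0\}$ is the disjoint union of $\{x^y;\ y\in S^*\}$ and a set $D'$, and
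\begin{enumerate}[label={\rm \arabic*)}]
\item $\Vert x^y\Vert=1$ and $\Psi(x^y)=y$ for $y\in S^*$;
\item $\Vert\Psi(x)\Vert<1$ for $x\in D'$;
\item the $L_1(\Omega)$-component of $\Psi$ is injective on $D'$, and satisfies the conclusion of Step 5.
\end{enumerate}

\medskip
It remains to cover the sphere of $\ell_1(\Gamma)$. For $(x,t)$ in the unit ball of $X\oplus_1\ell_1(\Gamma)$, put
\[\tilde x=\bigl(1-\tfrac12\Vert t\Vert\bigr)x,\qquad\tilde t=\bigl(1-\tfrac12\Vert x\Vert\bigr)t.\]
Changing one variable at a time in $B_X\times B_{\ell_1(\Gamma)}$, we see that $(x,t)\mapsto(\tilde x,\tilde t)$ is non-expansive. This map is also injective. Indeed, if $\rho=\Vert x\Vert+\Vert t\Vert$ and $d=\Vert x\Vert-\Vert t\Vert$, then
\[\Vert\tilde x\Vert-\Vert\tilde t\Vert=d,\qquad\Vert\tilde x\Vert+\Vert\tilde t\Vert=\rho-\Vert x\Vert\,\Vert t\Vert=\rho-\tfrac14(\rho^2-d^2).\]
The last expression is strictly increasing in $\rho\in[0,1]$. So $(\tilde x,\tilde t)$ determines $\Vert x\Vert$ and $\Vert t\Vert$, hence $x$ and $t$.

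Define $\Psi'(x,t)=\Psi(\tilde x)+\tilde t$ and $\beta'(x,t)=\beta(\tilde x)$. This pair vanishes at $0$ and satisfies (A1). The points $(x^y,0)$ with $y\in S^*$ and $(0,t)$ with $\Vert t\Vert=1$ are zeros of $\beta'$, and $\Psi'$ maps the set of these points bijectively onto $S_Y$.

Let $(x,t)$ be any other zero of $\beta'$. Then $\tilde x\in D'$, because $\Vert\tilde x\Vert=1$ forces $t=0$. We also have $\Vert\Psi'(x,t)\Vert<1$: this follows from 2) if $t=0$, and from $\Vert\tilde x\Vert+\Vert\tilde t\Vert<1$ if $t\neq0$. By 3), the first component of $\Psi'(x,t)$ determines $\tilde x$. The second component then determines $\tilde t$, and so we recover $(x,t)$. This proves (A2), and (A3) follows from 3). Thus $(\Psi',\beta')$ is admissible, and the proof is complete.

\section{Additional results}\label{S5}

Zavarzina \cite{Z} proved that every non-expansive bijection from the unit ball of a Banach space onto $B_{\ell_1}$ is an isometry. For $L_1$, even the isomorphism class of the domain is far from being determined.

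\begin{theorem}
For every separable Banach space $E$, there is a non-expansive bijection from the unit ball of $L_1\oplus_1E$ onto $B_{L_1}$.
\end{theorem}
\begin{proof}
Let $(\Psi,\beta)$ be given by Lemma~\ref{mainlemma}. The maps $(x,w)\mapsto\Psi(x)$ and $(x,w)\mapsto\beta(x)+\Vert w\Vert$ form an admissible pair on the unit ball of $X\oplus_1E$. Apply Lemma~\ref{red}.
\end{proof}

On the other hand, $B_{\ell_1}$ cannot serve as a domain, in contrast with the main result of \cite{CS}.

\begin{proposition}\label{nol1}
There is no non-expansive map from $B_{\ell_1}$ onto $B_{L_1}$.
\end{proposition}
\begin{proof}
Suppose that $F$ is such a map. Then $B_{L_1}$ lies in the ball of radius $1$ centered at $F(0)$, so $F(0)=0$. If $F(x)=y\in S_{L_1}$ and $x'\preceq x$, then
\[1\leq\Vert F(x')\Vert+\Vert y-F(x')\Vert\leq\Vert x'\Vert+\Vert x-x'\Vert=\Vert x\Vert\leq1.\]
Hence $F(x')\preceq y$ and $\Vert F(x')\Vert=\Vert x'\Vert$. We may take for $x'$ a non-zero rational multiple of a basis vector. So there is a sequence of non-zero functions $g_j$ such that every $y\in S_{L_1}$ satisfies $g_j\preceq y$ for some $j\geq1$. Choose sets $A_j\subset\supp g_j$ of positive measure less than $2^{-j-1}$. A unit vector $y$ vanishing on $\bigcup_jA_j$ gives a contradiction.
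\end{proof}

Our arguments leave two natural questions open. We do not know whether Theorem~\ref{main2} extends to non-separable spaces. We also do not know whether every non-expansive \emph{homeomorphism} of $B_{L_1}$ is an isometry, as is the case for the spaces $C(K)$ considered in \cite[Theorem 1.2]{F}.

\end{document}
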